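\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\begin{document}

\title{Absence of Spin Density Wave Order in Metal-Halogen Chains
within a Two-Band Extended Peierls-Hubbard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The magnetic part of the phase diagram of halogen-bridged metal ($MX$) chains
is studied without approximation in the two-band extended Peierls-Hubbard
model. We prove that on any $\ell$ consecutive sites of an open chain
$\sum_{x,y}|\av{{\bf S}_x\cdot{\bf S}_y}|\le C\ell^{2-\eta}$, with universal
constants $C$ and $\eta>0$. The bound holds in the ground state and at every
temperature, for every filling, every set of nearest neighbour transfer
integrals and every interaction that depends only on the site occupancies.
The model therefore has no long-range spin density wave ($SDW$) order anywhere
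in its parameter space. In particular, the coexistence of charge density wave
($CDW$) and $SDW$ orders seen in finite chains does not survive in the infinite
chain. A similar bound excludes spin bond order waves. The results apply to
doped chains with arbitrary lattice relaxation. The proof requires neither weak
coupling, translation invariance nor a finite spin susceptibility. The value of
$\eta$ which it provides is very small.
\end{abstract}
\maketitle

\section{Introduction}

In the halogen-bridged metal complexes, transition metal ions $M$ alternate with
halide ions $X$ along a chain. One orbital on each ion takes part in the bonding,
and the resulting pair of bands is three-quarters filled. Coupling to the lattice
favours a $CDW$, in which metal orbitals are alternately full and empty.
Repulsion between the electrons favours one unpaired spin on each metal ion. The
platinum complexes are of the first kind. The nickel complexes\cite{toriumi} are
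of the second kind and are usually described as $SDW$ systems.

Nasu\cite{nasu} treated this competition in a one-band model in the mean-field
approximation, and Gammel {\it et al}\cite{gammel} developed the two-band model.
Yamamoto\cite{yamamoto} classified its Hartree-Fock solutions. The magnetic ones
are $SDW$ states on the metal or on the halogen sites, a spin bond order wave and
a ferromagnet. Anusooya, Pati and Ramasesha\cite{apr} went beyond mean-field
theory by applying the density matrix renormalization group (DMRG) to open
chains of up to 35 $MX$ units. They identified the $SDW$ phase from spin densities
and from the spin structure factor. They found that it usually excludes the
$CDW$, but that the two coexist for one set of parameters.

Whether the $SDW$ is a true long-range order cannot be decided from finite
chains. Field theory suggests that it is not\cite{coleman}, but the available
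theorems leave the question open. Lieb and Mattis\cite{lm} excluded ferromagnetism
for electrons on a chain with arbitrary spin-independent interactions, and
Aizenman and Lieb\cite{al} extended this to positive temperature. Neither result
excludes a modulated moment. The bounds of Koma and Tasaki\cite{kt} do exclude
it, but only at positive temperature. For ground states, Pitaevskii and
Stringari, Shastry, and Momoi\cite{momoi} developed arguments from the uncertainty
relation which need a finite susceptibility. Such a hypothesis cannot be dropped
in general, since several chains are now known or reported to break a $U(1)$
symmetry in the ground state\cite{ssb}. Aizenman and Nachtergaele\cite{an}
excluded N\'eel order in a family of pure spin chains with uniform or alternating
couplings, using planar loops and the FKG inequality. Benfatto, Falco and
Mastropietro\cite{bfm} obtained the precise decay of correlations for weakly
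repulsive electrons in a band which is not half filled. The upper band of the
$MX$ chain is half filled, and its interactions are not weak.

In this paper we exclude $SDW$ order in the whole class of lattice models of Lieb
and Mattis, with a power-law bound that is independent of all the parameters.
The result is Eq.~(\ref{main}). Section II introduces the model and proves the
estimate on which the result rests. Section III applies it to neutral and doped
$MX$ chains.

\section{Model Hamiltonian and the Loop Method}

We number the orbitals of an open chain by $x=1,\dots,L$ and consider
\begin{equation}
\hat H=-\sum_{x=1}^{L-1}\sum_\sigma t_x
(a^\dagger_{x\sigma}a_{x+1,\sigma}+{\rm h.c.})
+{\cal V}(\hat n_1,\dots,\hat n_L),
\label{ham}
\end{equation}
where $\hat n_x=\sum_\sigma a^\dagger_{x\sigma}a_{x\sigma}$ and ${\cal V}$ is any
real function. A choice of orbital phases makes all $t_x\ge0$. For a chain of $N$
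$MX$ units, $L=2N$ and
\begin{equation}
{\cal V}=\sum_x\Big[\epsilon_x\hat n_x+\frac{U_x}{2}\hat n_x(\hat n_x-1)\Big]
+\sum_xV_x\hat n_x\hat n_{x+1}.
\label{mx}
\end{equation}
The bond alternation $\delta$ enters through $t_x$ and $V_x$. The site-diagonal
distortion gives the $i$th metal ion the energy $(-1)^i\epsilon_M$. The spin at $x$
is ${\bf S}_x$. We write $\av{\cdot}$ for the Gibbs state at a fixed number of
electrons and inverse temperature $\beta$. All bounds will be independent of
$\beta$, and so hold also for $\beta\to\infty$.

The argument runs as follows. Spin correlations are carried by loops which do not
cross, so $SDW$ order would require a loop through many sites. Such a loop
produces order along the $z$ axis both in the spins and in strings of spins. The
string order forces the neighbourhood to look symmetric under a rotation by $\pi$
about that axis. A chain can look both magnetized and symmetric about only a few
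axes, and they become fewer at each length scale. This is incompatible with the
rotational invariance of the state.

The loops are those of Refs.~\cite{al,an}, and the use of the regions between
them follows Ref.~\cite{an}. Removing the empty and full sites is the
squeezed-chain construction\cite{squeeze}. The strings are disorder
variables, and the conflict between order and disorder variables is a known
idea\cite{order}. The block rule in step (ii) is a soft form of recursive
majority\cite{mossel}.

\medskip
{\it (i) Loops and trees.}
In the occupation basis with all up-spin operators written first, in the order of
the sites, every hop has a nonnegative matrix element in $-\hat H$. Expanding
${\rm Tr}\,e^{-\beta\hat H}$ in the hopping therefore gives a positive measure on
periodic histories in imaginary time. A history has the weight
$e^{-\int{\cal V}}$ times one factor $t_x$ for each hop. This weight depends only
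on the history of the occupancies, which we call the charge history.

Fix a charge history and draw the world lines of the singly occupied sites. A hop
$(1,0)\leftrightarrow(0,1)$ or $(1,2)\leftrightarrow(2,1)$ moves a line by one site
and preserves its spin. A hop $(1,1)\leftrightarrow(2,0)$ or
$(1,1)\leftrightarrow(0,2)$ joins two neighbouring lines. Their spins must be
opposite, and each of the two choices occurs in exactly one way. The lines thus
form disjoint simple loops on the space-time cylinder.

At a given time, number the singly occupied sites from the left by $j$. Let
$\sigma^z_j=\pm1$ be their spins and put $\tau_j=(-1)^j\sigma^z_j$. A hop changes
the number of any surviving line by $0$ or $\pm2$, and two lines which are joined
have consecutive numbers. The constraints on the spins therefore say exactly that
$\tau$ is constant on each loop. Given the charge history, the loops carry
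independent fair signs.

The cylinder is a planar annulus, so each loop separates it. Hence the regions
between the loops are the vertices of a tree whose edges are the loops. On a tree,
independent fair signs on the edges can be generated by giving independent fair
signs $\zeta(F)$ to the vertices $F$ and multiplying the two ends of each edge.
Moving along the chain at time zero, we pass through regions $F_0,F_1,\dots$, and
\begin{equation}
\tau_j=\zeta(F_{j-1})\zeta(F_j).
\label{tree}
\end{equation}
For any fixed walk $F_0,\dots,F_m$ on a finite tree, we call the distribution
(\ref{tree}) a {\it tree law}. In a tree law, the mean of $\tau_i\tau_j$ is $1$ if
steps $i$ and $j$ cross the same edge, and $0$ otherwise.

Call a density matrix of $m$ spins $\frac12$ {\it admissible} if it is rotationally
invariant and if, for some fixed signs $s_j$, the distribution of
$\tau_j=s_j\sigma^z_j$ is a mixture of tree laws. The occupancies commute with spin
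rotations, so the Gibbs state conditioned on all the occupancies is admissible.
So is the restriction of an admissible state to consecutive spins. The rest of
this section proves that {\it every admissible state obeys}
\begin{equation}
\Big\langle\Big(\sum_{j=1}^m\tau_j\Big)^2\Big\rangle\le C\,m^{2-\eta}.
\label{spin}
\end{equation}
We make no attempt to optimize the constants, and take
\begin{equation}
K=10^{14},\quad a=\frac1{2400},\quad \lambda=\frac{a^2}{K},\quad
c=2\lambda a=\frac{\lambda}{1200},\quad \eta=\frac{c}{\ln K}.
\end{equation}

\medskip
{\it (ii) A block rule which detects a long loop.}
Let $m=K^R$ with $R\ge1$. For $0\le k\le R$, divide the spins into consecutive
{\it blocks} of level $k$, each of length $K^k$. A block of level $k\ge1$ has $K$
children of level $k-1$. It also has a left and a right {\it half}, each made of
$K/2$ children. In the level-$k$ block containing $j$, let $J_k(j)$ be the half
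which does not contain $j$. The sets $J_1(j),\dots,J_R(j)$ are disjoint.

Given an input $v_j=\pm1$, we assign a value to every block $B$ by
\begin{equation}
v_B=g(\bar v_B),\qquad g(y)=(1-\lambda a)y+\lambda\max\{-a,\min\{a,y\}\},
\label{rule}
\end{equation}
where $\bar v_B$ is the mean of the values of its children. The function $g$ is odd
and increasing, and maps $[-1,1]$ onto itself. A half is {\it unanimous} for $v$ if
the values of its children are all positive or all negative. This depends only on
the input in that half, and is unchanged by $v\to-v$.

Let $v^+\ge v^-$ be two inputs. Call $j$ {\it exceptional} if more than $R/100$ of
the halves $J_k(j)$ are unanimous for neither input. We claim that
\begin{equation}
\#\{j\text{ exceptional}:\ v^+_j\ne v^-_j\}\le5me^{-cR}.
\label{exc}
\end{equation}
Call a block {\it quiet} if $|\bar v^+_B|\le a$ and $|\bar v^-_B|\le a$. Call it
{\it rough} for an input if some child differs from the mean by at least $a$. If a
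block is not quiet and is rough for neither input, both its halves are unanimous
for one of the inputs. An exceptional $j$ therefore lies in more than $R/300$ quiet
blocks, or in more than $R/300$ blocks which are rough for the same input.

The slope of $g$ is at least $1-\lambda a$ everywhere, and at least
$(1-\lambda a)(1+\lambda)$ on $[-a,a]$. If $j$ lies in $q(j)$ quiet blocks, iteration
of (\ref{rule}) up to the top block gives
\[
2\ge v^+_{\rm top}-v^-_{\rm top}\ge
\frac1m\sum_j(v_j^+-v_j^-)(1-\lambda a)^R(1+\lambda)^{q(j)}.
\]
Here $(1-\lambda a)^R\ge e^{-cR}$ and $(1+\lambda)^{R/300}\ge e^{2cR}$. So at most
$me^{-cR}$ sites have $v_j^+\ne v_j^-$ and $q(j)>R/300$.

For a single input, let $\Delta_B$ be the variance of the values of the children
of $B$. A rough block has $\Delta_B\ge a^2/K=\lambda$. From
$|g(y)|\le|y|+\lambda a$ we get $v_B^2\le\bar v_B^2+c$. The mean of $2-v^2$ over the
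children is thus
\[
2-\bar v_B^2-\Delta_B\le(2-v_B^2)+c-\Delta_B\le(2-v_B^2)\,e^{c-\Delta_B/2}.
\]
Iterating from the top, we find
$m^{-1}\sum_j\exp(\sum_{B\ni j}\Delta_B/2)\le2e^{cR}$. Hence at most $2me^{-cR}$ sites
lie in more than $R/300$ rough blocks. Adding the three counts proves (\ref{exc}).

\medskip
{\it (iii) A test for the axis of order.}
We measure an angle $\phi_j$ on each spin, using the covariant positive operator
valued measure\cite{holevo}
\begin{equation}
E(d\phi)=\bigotimes_j(1+\sigma_j^z\cos\phi_j+\sigma_j^x\sin\phi_j)\frac{d\phi_j}{2\pi}.
\label{povm}
\end{equation}
A function $f(\phi)$ has the mean $\av{\hat f}$, where $\hat f=\int fE(d\phi)$. The map
$f\mapsto\hat f$ preserves inequalities. It is multiplicative on functions of
disjoint sets of angles. In a rotationally invariant state, the distribution of
the angles is invariant under a common shift.

Let $u\in\mathbb R/2\pi\mathbb Z$ label an axis in the $xz$ plane. The measure
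$|\cdot|$ of a set of axes and the $L^2$ norm $\|\cdot\|$ of a function of $u$ refer
to $du/2\pi$. Apply the block rule to the input
\begin{equation}
r_j(u)=s_j\sgn\cos(\phi_j-u),
\end{equation}
and put $\xi_B(u)=\sgn r_B(u)$, with $\sgn0=0$. Then $\xi_B(u+\pi)=-\xi_B(u)$.

We now define a score $p_B(u)$ for each block. Let $\kappa=1/100$ and
$b=1+\kappa/10+2\kappa^2$. A single spin has $p=1$. If the scores of level $k-1$ are
known, give each block of that level the two-component function
$f_B=(p_B/b^{k-1},\xi_B)$. For a half $J$ of a level-$k$ block, let
$f_J=(P_J,\Xi_J)$ be the mean of $f_B$ over its children. The axes which pass the
test on $J$ form the set
\begin{equation}
\Omega_J=\{u:\ |\Xi_J(u)|=1,\ \ \|f_J-f_J(2u-\cdot)\|\le10^{-4}\}.
\label{test}
\end{equation}
The first condition says that $J$ is unanimous for $r(u)$. The second says that
$f_J$ is nearly symmetric about $u$. A level-$k$ block with halves $J,J'$ gets the
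score
\begin{equation}
p_B=\tfrac12b^{k-1}\big[(1+\kappa1_{\Omega_{J'}})P_J+(1+\kappa1_{\Omega_J})P_{J'}\big].
\label{rec}
\end{equation}
For the top block this gives
\begin{equation}
p(u)=\frac1m\sum_j\prod_{k=1}^R\big(1+\kappa1_{\Omega_{J_k(j)}}(u)\big).
\label{score}
\end{equation}
By induction, $f_B$ depends only on the angles in $B$, and $\Omega_J$ only on those
in $J$. Also $f_B(u)$ is unchanged if $u$ and all the angles are shifted together or
reversed together.

\medskip
{\it (iv) Few axes pass the test.}
We show that for every outcome $\phi$ and every block of level $k$,
\begin{equation}
\|p_B\|\le b^k.
\label{norm}
\end{equation}
We use the inequality of Raikov and Kneser\cite{raikov}: nonempty compact subsets
$A,A'$ of the circle satisfy $|A+A'|\ge\min\{1,|A|+|A'|\}$.

Assume (\ref{norm}) at level $k-1$, so that $\|P_J\|\le1$. Let
$\Omega\subset\Omega_J$ be compact with $|\Omega|>0$. The reflections about
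$u,u'\in\Omega$ combine to a shift by $2(u-u')$, which changes $f_J$ by at most
$2\times10^{-4}$ in norm. Let $\Sigma$ be the compact set of all sums of 200 such
shifts. Doubling the angles does not decrease the measure of a set, so
\[
|\Sigma|\ge\min\{1,400|\Omega|\},\qquad
\|f_J(\cdot+\alpha)-f_J\|\le0.04\quad(\alpha\in\Sigma).
\]
If $|\Omega|\ge1/400$, then $\Sigma$ is the whole circle. The choice $\alpha=\pi$ then
gives $2\|\Xi_J\|\le0.04$, whereas $\|\Xi_J\|\ge|\Omega|^{1/2}\ge0.05$. This is
impossible, so $|\Sigma|\ge400|\Omega|$. Since
\[
\int_\Sigma\|1_\Omega P_J(\cdot+\alpha)\|^2\,\frac{d\alpha}{2\pi}\le|\Omega|,
\]
some $\alpha\in\Sigma$ has $\|1_\Omega P_J(\cdot+\alpha)\|\le0.05$. Hence
$\|1_\Omega P_J\|\le0.09$. Exhausting $\Omega_J$ by compact sets, we get
$\|1_{\Omega_J}P_J\|\le1/10$, and likewise for $J'$.

Put $d=\|P_J-P_{J'}\|$. From (\ref{rec}) and the parallelogram identity,
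\[
\frac{\|p_B\|}{b^{k-1}}\le\sqrt{1-d^2/4}+\kappa\Big(\frac1{10}+d\Big)
\le1+\frac\kappa{10}+\kappa d-\frac{d^2}8\le b .
\]
This proves (\ref{norm}). In a rotationally invariant state the mean of $p(u)$ is
the same for all $u$. As $\int p\,du/2\pi\le\|p\|$, we conclude that
\begin{equation}
\av{\widehat{p(0)}}\le b^R\le e^{0.0012R}.
\label{upper}
\end{equation}

\medskip
{\it (v) String order makes the $z$ axis pass.}
Define the strings $W_i=\tau_1\cdots\tau_i$, with $W_0=1$. Of the two integers $j-1$
and $j$, let $e(j)$ be the even one and $o(j)$ the odd one. Consider the inputs
$v^e_j=W_{e(j)}$ and $v^o_j=W_{o(j)}$. Let $G^e_J$ and $G^o_J$ be the projectors, diagonal
in $\sigma^z$, on which $J$ is unanimous for these inputs. Let $G_J$ project on the
union of the two events. The spins to the left of $J$ contribute only a common
sign to the inputs in $J$, so all three projectors act only on $J$.

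Number the children of $J$ as $B_1,\dots,B_{K/2}$ and put
$Y_i(u)=f_{B_i}(u)-f_{B_i}(-u)$. By (\ref{norm}), $\|Y_i\|^2\le8$. Reversing the angles
in $B_i$ changes the sign of $Y_i$. In (\ref{povm}) this reversal is conjugation by
$\prod_{j\in B_i}\sigma^z_j$. For $1<i<K/2$ consider the diagonal operator
\[
O_i=\sgn(v^e_{B_{i-1}})\,\sgn(v^e_{B_{i+1}}).
\]
Because $g$ is odd, $O_i$ equals $\prod_{j\in B_i}\sigma^z_j$ times an operator acting on
$B_{i-1}\cup B_{i+1}$. Let $h_{ii'}(\phi)$ be the scalar product of $Y_i$ and $Y_{i'}$.
For $|i-i'|\ge2$ it follows that $O_i$ anticommutes with $\hat h_{ii'}$. But
$O_iG^e_J=G^e_JO_i=G^e_J$, and therefore
\[
G^e_J\hat h_{ii'}G^e_J=0.
\]
The only ordered pairs not removed in this way are those with $|i-i'|\le1$ and the
two pairs formed by the end children. There are $3K/2$ of them, each contributing at
most 8. The function $\|f_J-f_J(-\cdot)\|^2=(2/K)^2\sum_{i,i'}h_{ii'}$ thus has mean at
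most $48/K$ in any state in the range of $G^e_J$.

Let $A_J$ be the indicator that $u=0$ fails the second condition in (\ref{test}).
Markov's inequality gives $\|\hat A_J^{1/2}G^e_J\|^2\le4.8\times10^{-5}$ in operator
norm. The same holds for $G^o_J$. Writing $G_J=G^e_J+G^o_J(1-G^e_J)$, we get
$\|\hat A_J^{1/2}G_J\|\le0.01$. For a unit vector $\chi$,
\[
\av{\chi|\hat A_J|\chi}\le\big(0.01\|G_J\chi\|+\|(1-G_J)\chi\|\big)^2
\le\av{\chi|1-G_J|\chi}+0.02 .
\]
Let $Z_J$ be the indicator that $|\Xi_J(0)|=1$. It is even in each angle, so
$\hat Z_J$ is diagonal. Since $1_{\Omega_J}(0)\ge Z_J-A_J$,
\begin{equation}
\widehat{1_{\Omega_J}(0)}\ \ge\ D_J\equiv\hat Z_J+G_J-1.02 .
\end{equation}
The operator $D_J$ is diagonal and acts only on $J$, and $|D_J|\le1.02$. Inequalities
between positive operators on disjoint sets of spins can be multiplied. So
(\ref{score}) yields
\begin{equation}
\widehat{p(0)}\ \ge\ \frac1m\sum_j\prod_{k=1}^R(1+\kappa D_{J_k(j)}).
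\label{lower}
\end{equation}
The right side is diagonal, and can be evaluated in each tree law separately.

\medskip
{\it (vi) Long loops are rare.}
Fix a tree law. Choose an edge which the walk crosses most often. Let $I$ be the set
of steps crossing it, and put $\rho=|I|/m$. Suppose that $\rho\ge800e^{-cR}$. We apply
(\ref{exc}) to three pairs of inputs.

By (\ref{tree}), $v^e_j$ equals $\zeta(F_{e(j)})$ up to a common sign, which we drop.
For every $j\in I$ the vertex $F_{e(j)}$ is the same end of the chosen edge. Setting
its sign to $\pm1$, with the other signs fixed, gives inputs $v^+\ge v^-$ which differ
throughout $I$. The other end of the edge does the same for $v^o$. The vertices
reached after even and odd numbers of steps are distinct, so the events $G^e_J$ and
$G^o_J$ are independent.

The third input is $r(0)$. Given $\tau$, (\ref{povm}) shows that the $r_j(0)$ are
independent and equal $\tau_j$ with probability $1/2+1/\pi$. Equivalently, site $j$
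copies $\tau_j$ with probability $2/\pi$ and otherwise returns a fair sign. Setting
the sign of the chosen edge to $\pm1$, with the other edges and this noise fixed,
gives inputs $v^+\ge v^-$ which differ at the copying sites of $I$. Whether $j$ is
exceptional does not depend on the noise at $j$. In all three cases, then, the
expected number of exceptional $j\in I$ is at most
\[
(\pi/2)\,5me^{-cR}\le|I|/100 .
\]

Let $\theta^e,\theta^o,\theta^r$ be the probabilities, for the three pairs, that a
given half $J_k(j)$ is unanimous for neither input. Averaged over $j\in I$ and over
$k$, each is at most $1/100+1/100$. The actual input is chosen from its pair by an
independent fair sign, so it fails to be unanimous with probability at most
$(1+\theta)/2$. The mean of $D_{J_k(j)}$ is therefore at least
\[
\frac{1-\theta^r}2-\frac{(1+\theta^e)(1+\theta^o)}4-0.02
\ \ge\ 0.23-\frac{\theta^r+\theta^e+\theta^o}2 .
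\]
Its average over $j\in I$ and $k$ is at least $1/5$.

Now $\ln(1+\kappa D)\ge\kappa D-2\kappa^2$. We keep only $j\in I$ in (\ref{lower}) and
use Jensen's inequality. In this tree law, the right side of (\ref{lower}) has mean
at least
\[
\rho\,e^{(\kappa/5-2\kappa^2)R}=\rho\,e^{0.0018R}.
\]
In every other tree law it is nonnegative. Let $\mathbb E$ denote the average over
the mixture. Comparison with (\ref{upper}) gives
\[
\mathbb E\big[\rho\,1(\rho\ge800e^{-cR})\big]\le e^{-0.0006R},
\]
and so $\mathbb E\rho\le801e^{-cR}=801m^{-\eta}$.

In a tree law, the mean of $(\sum_j\tau_j)^2$ is the sum over edges of the squared
number of crossings. This is at most $\rho m^2$, which proves (\ref{spin}) for $m=K^R$
with constant 801. The case $m=1$ is trivial. A general chain can be cut into
consecutive pieces of lengths $K^k\le m$, with fewer than $K$ pieces of each length.
The triangle inequality for $\av{(\cdot)^2}^{1/2}$ and a geometric sum then give
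(\ref{spin}) with $C=801(2K)^2$.

\section{Results and Discussion}

Let $\Lambda$ be any $\ell$ consecutive sites of the chain, and condition on all the
occupancies. If $x$ and $y$ are the $i$th and $j$th singly occupied sites, rotational
invariance makes the conditional mean of ${\bf S}_x\cdot{\bf S}_y$ equal to
$\pm\frac34$ times that of $\tau_i\tau_j$. The latter is nonnegative. Empty and full
sites contribute nothing. The singly occupied sites in $\Lambda$ are consecutive in
$j$ and number at most $\ell$. Applying (\ref{spin}) and averaging over the
occupancies, we obtain
\begin{equation}
\boxed{\ \sum_{x,y\in\Lambda}\big|\av{{\bf S}_x\cdot{\bf S}_y}\big|\le C\,\ell^{2-\eta}.\ }
\label{main}
\end{equation}
{\it This holds with the same $C$ and $\eta>0$ for every Hamiltonian (\ref{ham}), every
chain length, every number of electrons and every temperature including zero.}
We discuss the neutral chains first and then the doped chains.

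\subsection{$MX$ chains at $\frac34$ filling}

When all $t_x\ne0$, the ground level of (\ref{ham}) is a single singlet for an even
number of electrons and a single doublet for an odd number\cite{lm}. The scalar
${\bf S}_x\cdot{\bf S}_y$ has the same mean in all states of a multiplet, so
(\ref{main}) holds in each ground state. For the spin structure factor it gives
\begin{equation}
S(q)=\frac1L\sum_{x,y}e^{iq(x-y)}\av{{\bf S}_x\cdot{\bf S}_y}\le CL^{1-\eta}
\label{sq}
\end{equation}
at every $q$. The same bound holds if only the metal sites or only the halogen sites
are kept. There is thus no magnetic Bragg peak, commensurate or incommensurate.

A chain with an odd number of units has a nonzero spin density. Put
$\alpha_x=\sgn\av{S^z_x}$. Then $\av{\sum_x\alpha_xS^z_x}^2\le\av{(\sum_x\alpha_x{\bf S}_x)^2}$,
and hence, in any state of the doublet,
\begin{equation}
\frac1\ell\sum_{x\in\Lambda}|\av{S^z_x}|\le\sqrt C\,\ell^{-\eta/2}.
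\label{density}
\end{equation}
Both measures of $SDW$ order used in Ref.~\cite{apr}, the spin density amplitude and
the weight $S(q)/L$ of the peak, therefore vanish in the infinite chain.

The $CDW$ behaves differently. Take $N$ even, and let the terms of $\hat H$ other than
the site-diagonal distortion have norm at most $w'N$. Compare the ground state with
the state in which the halogen orbitals and the lower metal orbitals are full. The
variational principle gives
\[
-\frac1N\sum_i(-1)^i\av{\hat n_{M,i}}\ge1-\frac{2w'}{\epsilon_M},
\]
so a large distortion produces a $CDW$ whose amplitude does not decay with $N$.
Long-range $SDW$ order never accompanies it. The coexistence reported in
Ref.~\cite{apr}, at $U_M=2.5t$, $U_X=0.5t$, $\epsilon_X=-2t$, $\epsilon_M=t$ and
$\delta=0.1$, is accordingly a property of the finite chain. The $SDW$ region can
still be distinguished by slowly decaying spin correlations, but it has no ordered
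moment.

The spin bond order wave of Ref.~\cite{yamamoto} has no moment on the sites and needs
a further argument. Put
$T_x=\sum_{\sigma=\pm1}\sigma a^\dagger_{x\sigma}a_{x+1,\sigma}$. Its Hermitian and
anti-Hermitian parts give the spin bond order and the spin current. Write the model
(\ref{mx}) as a sum of one term for each bond, each of norm at most $w$, and assume
$t_x\ge t_0>0$. We show that in the ground state ($\beta\to\infty$)
\begin{equation}
\sum_{x,y}|\av{T^\dagger_xT_y}|\le C'(w/t_0)^2\,\ell^{2-\eta/3},
\label{sbow}
\end{equation}
where the sum is over the bonds in $\Lambda$ and $C'$ is universal.

Compare a history at the times $0$ and $s<\beta$. Let $\gamma_x^+=\sigma$ if the two
configurations on the sites $x,x+1$ differ by moving one electron of spin $\sigma$ to
the right, and let $\gamma_x^+=0$ otherwise. Define $\gamma_y^-$ in the same way for a
move to the left. Let $\Phi_{xy}$ be the mean of $\gamma^+_x\gamma^-_y$.

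Say that a loop meets a bond if it passes through one of its sites at one of the two
times. If no loop meets both bonds, reversing the spins on the loops which meet the
first changes the sign of $\gamma_x^+$ and preserves $\gamma_y^-$. Such charge histories
contribute nothing to $\Phi_{xy}$. A loop through $m_0$ and $m_s$ sites of $\Lambda$ at
the two times meets at most $2(m_0+m_s)$ bonds. By (\ref{spin}), the sum of $m_0^2$ over
loops has mean at most $C\ell^{2-\eta}$, and by time translation so has the sum of
$m_s^2$. Thus
\[
\sum_{x,y}|\Phi_{xy}|\le16C\ell^{2-\eta}.
\]

On the other hand, $\Phi_{xy}$ is a signed sum of a bounded number of terms
$\av{\Pi'e^{-s\hat H}\Pi e^{s\hat H}}$, where $\Pi$ and $\Pi'$ project on configurations of
the four sites. The $k$-fold commutator of $\hat H$ with $\Pi$ has norm at most
$\prod_{i=0}^{k-1}4w(4+i)\le k!\,(16w)^k$. For $|x-y|\ge3$, at least two hops are needed
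to pass from $\Pi$ to $\Pi'$, and two suffice only if there is one on each bond. The
orders $s^0$ and $s^1$ therefore vanish, and for $ws\le1/32$
\[
\Phi_{xy}=s^2t_xt_y\av{T_x^\dagger T_y}+O(w^3s^3),
\]
with a universal constant in the remainder. There are only $O(\ell)$ pairs with
$|x-y|<3$. The choice $ws=\ell^{-\eta/3}/32$ gives (\ref{sbow}). Together,
(\ref{main}) and (\ref{sbow}) exclude the long-range order of all four magnetic
Hartree-Fock phases.

\subsection{$MX$ chains away from $\frac34$ filling}

The number of electrons played no part in the derivation. Equations
(\ref{main})--(\ref{sbow}) hold for polarons and bipolarons of either sign, and for any
finite concentration of holes or electrons. An added carrier may have a spin cloud,
but by (\ref{density}) it cannot induce a wave of nonzero amplitude along an infinite
chain. By (\ref{sq}), doping cannot stabilize an incommensurate $SDW$ either.

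The lattice relaxes around added charges, and the dopants produce an irregular
potential. Neither has to be known, since (\ref{main}) is uniform in the $t_x$ and in
${\cal V}$. It holds for the self-consistent distortion at any lattice stiffness, for
arrays of solitons, and for each realization of disorder. It also holds when Coulomb
interactions between all pairs of sites are retained.

The site-diagonal phonons may be quantized as well. Integrating out harmonic
oscillators coupled linearly to the $\hat n_x$ multiplies the weight of a history by a
positive factor which depends only on its charge history. The electronic state
remains rotationally invariant. Step (i), and with it (\ref{main}), is then unchanged
at every phonon frequency.

In this generality the sum over sites in (\ref{main}) cannot be replaced by a bound
on each pair. Attach two singly occupied end sites to a chain with a nondegenerate
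singlet ground state, and let their transfer integrals tend to zero. The total spin
stays zero\cite{lm}, so the two end spins form a singlet however far apart they are.
The terms with $x=y$ show that $\eta$ cannot exceed 1, so a power law is the best
possible form of the bound.

The result has three limitations. Our exponent, $\eta\approx4\times10^{-26}$, is
presumably far from the best one, and the bounds say nothing at the chain lengths
reached by DMRG. We have treated isolated open chains with nearest neighbour
transfer, so order caused by interchain coupling is not excluded. Finally, order is
defined here through the states in zero magnetic field, as in Ref.~\cite{apr}. We
have not treated a staggered field which is removed only after $L\to\infty$.

In summary, the spin correlations of the two-band extended Peierls-Hubbard model,
averaged over a segment, decay at least as a fixed power of its length. This holds
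for all repulsions, distortions and dopings, and for every other chain of the
Lieb-Mattis form (\ref{ham}). A site-diagonal distortion can produce a true $CDW$,
whereas the isolated $MX$ chain has no long-range $SDW$ or spin bond order, either
alone or together with a $CDW$.

\begin{thebibliography}{99}
\bibitem{toriumi} K. Toriumi {\it et al}, J. Am. Chem. Soc. {\bf 111}, 2341 (1989).
\bibitem{nasu} K. Nasu, J. Phys. Soc. Jpn. {\bf 52}, 3865 (1983).
\bibitem{gammel} J. T. Gammel, A. Saxena, I. Batisti\'c, A. R. Bishop and
S. R. Phillpot, Phys. Rev. B {\bf 45}, 6408 (1992).
\bibitem{yamamoto} S. Yamamoto, arXiv:cond-mat/9806343.
\bibitem{apr} Y. Anusooya, S. K. Pati and S. Ramasesha, arXiv:cond-mat/9607194.
\bibitem{coleman} S. Coleman, Commun. Math. Phys. {\bf 31}, 259 (1973).
\bibitem{lm} E. Lieb and D. Mattis, Phys. Rev. {\bf 125}, 164 (1962).
\bibitem{al} M. Aizenman and E. H. Lieb, Phys. Rev. Lett. {\bf 65}, 1470 (1990).
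\bibitem{kt} T. Koma and H. Tasaki, Phys. Rev. Lett. {\bf 68}, 3248 (1992).
\bibitem{momoi} L. Pitaevskii and S. Stringari, J. Low Temp. Phys. {\bf 85}, 377 (1991);
B. S. Shastry, J. Phys. A {\bf 25}, L249 (1992);
T. Momoi, J. Stat. Phys. {\bf 85}, 193 (1996).
\bibitem{ssb} H. Watanabe, H. Katsura and J. Y. Lee, arXiv:2310.16881;
A. Nahum, arXiv:2506.21540;
N. Chepiga and F. H. L. Essler, arXiv:2609.31319;
M. Shimomura and K. Kawabata, arXiv:2610.06682.
\bibitem{an} M. Aizenman and B. Nachtergaele, Commun. Math. Phys. {\bf 164}, 17 (1994).
\bibitem{bfm} G. Benfatto, P. Falco and V. Mastropietro, arXiv:1303.3681 and
arXiv:1303.3684.
\bibitem{squeeze} M. Ogata and H. Shiba, Phys. Rev. B {\bf 41}, 2326 (1990);
H. V. Kruis, I. P. McCulloch, Z. Nussinov and J. Zaanen, Phys. Rev. B {\bf 70},
075109 (2004).
\bibitem{order} L. P. Kadanoff and H. Ceva, Phys. Rev. B {\bf 3}, 3918 (1971);
M. Kohmoto, M. den Nijs and L. P. Kadanoff, Phys. Rev. B {\bf 24}, 5229 (1981);
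M. Levin, arXiv:1903.09028.
\bibitem{mossel} E. Mossel, Random Struct. Algorithms {\bf 13}, 81 (1998).
\bibitem{holevo} A. S. Holevo, {\it Probabilistic and Statistical Aspects of Quantum
Theory} (North-Holland, Amsterdam, 1982).
\bibitem{raikov} D. A. Raikov, Mat. Sbornik {\bf 5}, 425 (1939);
M. Kneser, Math. Z. {\bf 66}, 88 (1956). For the form used here see T. Tao,
arXiv:1711.04337.
\end{thebibliography}

\end{document}
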